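\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Counting monochromatic triangles in three colours by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, Kr\'al', Pfender, Sperfeld, Treglown and Young used a flag algebra computation to find, for large $n$, the $3$-colourings of $K_n$ with the fewest monochromatic triangles. The minimum density is asymptotically $0.04$. We give an elementary argument that goes part of the way. It shows unconditionally that the density exceeds $0.039$. It also gives the exact characterisation for every minimising colouring that has few monochromatic copies of $K_4$ minus an edge. We have not been able to remove this last hypothesis by hand, so this paper falls short of a complete new proof of their theorem.
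\end{abstract}

\maketitle

\section{Introduction}

Let $M_k(K_3,n)$ be the least number of monochromatic triangles in a colouring of the edges of $K_n$ with $k$ colours. Goodman~\cite{good} evaluated $M_2(K_3,n)$ in 1959; in particular, $M_2(K_3,6)=2$. He later drew attention to the case of more colours~\cite{goodDM}. For three colours, Giraud~\cite{giraud} showed that $M_3(K_3,n)>\frac4{115}\binom n3$ for large $n$, and the problem was solved for large $n$ in~\cite{CKPSTY}. Kiem, Pokutta and Spiegel~\cite{KPS} have since treated four colours. Both solutions depend on semidefinite programs set up with Razborov's flag algebras~\cite{FA}.

Call a $3$-colouring of $K_n$ \emph{extremal} if it has exactly $M_3(K_3,n)$ monochromatic triangles. Given a partition of the vertices into classes $V_i$, $i\in\mathbb Z_5$, the \emph{pentagon colouring} is red inside each class, blue between $V_i$ and $V_{i+1}$, and green between $V_i$ and $V_{i+2}$. Let $\mathcal G_n$ consist, up to renaming the colours, of the colourings obtained as follows.
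\begin{itemize}
\item Start from a pentagon colouring whose class sizes differ by at most one.
\item Between each two classes, recolour a possibly empty matching red, without creating a new monochromatic triangle.
\end{itemize}

\begin{theorem}[\cite{CKPSTY}]\label{main}
For all sufficiently large $n$, every extremal colouring of $K_n$ belongs to $\mathcal G_n$.
\end{theorem}

Our aim was a proof of Theorem~\ref{main} without a computer. We obtain two weaker results. The first improves Giraud's constant $4/115=0.0347\ldots$ to within $2.4\%$ of the true value $1/25$.

\begin{theorem}\label{bound}
For all sufficiently large $n$, we have $M_3(K_3,n)\ge\frac5{128}\binom n3>0.039\binom n3$.
\end{theorem}

A \emph{diamond} is a set of four vertices in which exactly five of the six edges have the same colour.

\begin{theorem}\label{exact}
There are $\eta>0$ and $n_0$ such that, for $n\ge n_0$, every extremal colouring of $K_n$ with at most $\eta n^4$ diamonds belongs to $\mathcal G_n$.
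\end{theorem}

The proof of Theorem~\ref{exact} does not assume the asymptotic bound $1/25$. It therefore reduces Theorem~\ref{main} to a single statement:
\[
\text{extremal colourings of $K_n$ contain $o(n^4)$ diamonds.}\tag{$*$}
\]
\textbf{We do not prove $(*)$.} It is true, because diamonds form the class $\mathcal H(2,1,0)$ in \cite[Proposition~5]{CKPSTY}, but that proposition is the computer-assisted part of~\cite{CKPSTY}. With $(*)$ granted, the argument below replaces the rest of that paper. At the end of Section~\ref{numbers} we explain why our estimates cannot dispense with $(*)$.

We compare monochromatic triangles with monochromatic stars on four vertices, and then apply Goodman's count of two-coloured corners inside each neighbourhood. The comparison resembles Chase's count of the triangles meeting a neighbourhood~\cite{chase}. Vertex copying is Zykov's symmetrisation. Claims~\ref{types} and~\ref{cliques} follow the final steps of~\cite{CKPSTY}, with a shorter treatment of the quadratic form that appears there.

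\section{Notation}

Throughout, $G$ runs through a sequence of extremal colourings of $K_n$ with $n\to\infty$. All $o(\cdot)$ terms are uniform over the vertices. We write $N_a(x)$ for the set of vertices joined to $x$ in colour $a$. Put
\[
\mu:=6M_3(K_3,n)/n^3,\qquad L:=\mu^{-1/2}.
\]
A balanced pentagon colouring shows that $\mu\le1/25$, so $L\ge5$. Ramsey's theorem and averaging show that $\mu$ is bounded away from $0$, so $L$ is bounded.

Give each vertex weight $L/n$. The \emph{mass} of a set of ordered $k$-tuples is its size multiplied by $(L/n)^k$. Tuples with a repeated vertex have total mass $o(1)$. For a vertex $x$ and a colour $a$, define:
\begin{itemize}
\item $d_a(x)$, the mass of $N_a(x)$, so that $\sum_a d_a(x)=L-o(1)$;
\item $t_a(x)$, the mass of the pairs in $N_a(x)$ that form an edge of colour $a$;
\item $\delta_a(x)$, the mass of the triples in $N_a(x)$ that span exactly two edges of colour $a$.
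\end{itemize}
A triangle inside $N_a(x)$ is \emph{good for $x$} if it has an edge of colour $a$ or is monochromatic. Let $s_a(x)$ be the mass of the triples in $N_a(x)$ that form such a triangle.

\section{Densities in neighbourhoods}

\begin{lemma}\label{regular}
Every vertex $x$ satisfies $\sum_a t_a(x)=1+o(1)$.
\end{lemma}

\begin{proof}
Let $T(v)$ be the number of monochromatic triangles containing $v$. Replace a vertex $u$ by a copy of another vertex $v$, and colour the edge from $v$ to its copy arbitrarily. The number of monochromatic triangles rises by at most $T(v)+n-T(u)$. Since $G$ is extremal, $T(u)\le T(v)+n$. Hence $\sum_a t_a(x)=2T(x)L^2/n^2$ is within $o(1)$ of its average, which is $\mu L^2=1$.
\end{proof}

\begin{proposition}\label{stars}
The average of $\sum_a s_a(x)$ over all vertices $x$ is at most $L$.
\end{proposition}

\begin{proof}
In a set of four vertices, call $x$ a \emph{centre} if its three edges have the same colour. Call a centre \emph{good} if the opposite triangle is good for it. We claim that the set contains at least as many monochromatic triangles as good centres.

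A good centre guarantees one monochromatic triangle. Two centres have the same colour, since they share an edge. So if there are exactly two centres, then five edges have the same colour, giving two monochromatic triangles. If there are three or more, then all six edges have the same colour, giving four. This proves the claim.

Summing over all four-sets, there are at most $(n-3)M_3(K_3,n)$ pairs consisting of a vertex and a triangle good for it. The average in question is therefore at most $6M_3(K_3,n)(L/n)^3=\mu L^3=L$.
\end{proof}

Next we bound $s_a(x)$ from below. For $y\in N_a(x)$, let $\alpha(y)$ be the mass of $N_a(x)\cap N_a(y)$. Write $\int$ for summation over $y\in N_a(x)$ with weight $L/n$. Then $t_a(x)=\int\alpha$, and we set $P_a(x):=\int\alpha^2$. For $c,d\ge0$ define
\[
\varphi_1(d,c):=3c^2d-2c^3,\qquad
\varphi_2(d,c):=\tfrac14d^3+\tfrac32c^2d-\tfrac34c^3,\qquad
\varphi:=\max\{\varphi_1,\varphi_2\}.
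\]

\begin{proposition}\label{link}
Fix $x$ and $a$, and drop them from the notation. Then
\begin{align}
s&\ge\tfrac14d^3+\tfrac32td-\tfrac34P-o(1),\label{goodman}\\
s+\delta&\ge\varphi(d,\sqrt t)-o(1).\label{both}
\end{align}
\end{proposition}

\begin{proof}
Let $p(y)$ and $q(y)$ be the masses of the neighbourhoods of $y$ inside $N_a(x)$ in the two colours other than $a$, so that $p+q\le d-\alpha$. A triangle in $N_a(x)$ that is not good uses exactly these two colours, and they meet at exactly two of its corners. Hence
\[
d^3-s\le3\int pq+o(1)\le\tfrac34\int(d-\alpha)^2+o(1),
\]
which is~\eqref{goodman}.

Let $K$ be the mass of the triples in $N_a(x)$ that form a triangle of colour $a$. Then $P=K+\delta/3+o(1)$. Also $K\le t^{3/2}$, because the eigenvalues of a graph satisfy $\sum\lambda_i^3\le(\sum\lambda_i^2)^{3/2}$. So~\eqref{goodman} gives $s+\delta\ge\varphi_2(d,\sqrt t)-o(1)$.

Finally, inclusion--exclusion for the triples containing an edge of colour $a$ gives
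\[
s\ge3td-3P+K-o(1)=3td-2K-\delta-o(1)\ge\varphi_1(d,\sqrt t)-\delta-o(1).\qedhere
\]
\end{proof}

\section{Two optimisations}\label{numbers}

We shall use the elementary inequality
\begin{equation}\label{cubic}
\tfrac14r^3-kr\ge-4(k/3)^{3/2}\qquad(r,k\ge0).
\end{equation}

\subsection{Proof of Theorem~\ref{bound}}
Ahlswede and Katona~\cite{AK} determined the largest sum of squared degrees for given numbers of vertices and edges. We need the asymptotic form of their result: a graph with $m$ vertices and $\gamma m^2/2$ edges satisfies
\[
\sum_v\deg(v)^2\le\bigl(\max\{\gamma^{3/2},\,2\gamma-1+(1-\gamma)^{3/2}\}+o(1)\bigr)m^3
\qquad(m\to\infty).
\]
In our notation this says $P\le\psi(d,t)+o(1)$, where
\[
\psi(d,t):=\max\bigl\{t^{3/2},\ 2td-d^3+(d^2-t)_+^{3/2}\bigr\}
\]
and $z_+:=\max\{z,0\}$. The function $\psi$ is convex in $t$ and vanishes at $t=0$. Hence $\psi(d,t)\le t\,\psi(d,1)$ for $0\le t\le1$.

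By Proposition~\ref{stars}, some vertex has $\sum_a s_a\le L$. At this vertex, \eqref{goodman} gives
\[
L\ge\tfrac14\sum_a d_a^3+\sum_a t_a\bigl(\tfrac32d_a-\tfrac34\psi(d_a,1)\bigr)-o(1).
\]
By Lemma~\ref{regular}, the last sum is, up to $o(1)$, a weighted average of the three brackets. Let $r$ be the value of $d_a$ giving the smallest bracket. Applying convexity to the other two cubes, we get
\begin{equation}\label{one}
L\ge\tfrac14r^3+\tfrac1{16}(L-r)^3+\tfrac32r-\tfrac34\psi(r,1)-o(1).
\end{equation}

We claim that $\psi(r,1)\le\max\{1,\,2-r,\,r/2+0.3\}$. For $r\le1$ this follows from $2r-r^3\le2-r$. For $r\ge1$, the function $2r-r^3+(r^2-1)^{3/2}$ has derivative $2-3r/(r+\sqrt{r^2-1})$, which is increasing and at most $1/2$. The function equals $1$ at both $r=1$ and $r=\sqrt2$, so the claim follows.

Applying~\eqref{cubic} to each of the three alternatives gives
\[
\tfrac14r^3-1.2075\,r-\tfrac34\psi(r,1)\ge\min\{-1.772,\,-1.739,\,-1.758\}=-1.772.
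\]
The tangent at $z=3.8$ gives $z^3/16\ge2.7075z-6.859$ for $z\ge0$. Substituting both bounds into~\eqref{one} yields $1.7075L\le8.631+o(1)$. Thus $L^2<25.6$ for large $n$, that is, $\mu>5/128$. \qed

\subsection{The sharp inequality}

\begin{lemma}\label{sharp}
Let $d_a,c_a\ge0$ for $a=1,2,3$, with $\sum_a c_a^2=1$ and $\sum_a d_a=L\ge5$. Then $\sum_a\varphi(d_a,c_a)\ge L$. Equality requires the pairs $(d_a,c_a)$ to be $(1,1)$, $(2,0)$, $(2,0)$ in some order.
\end{lemma}

\begin{proof}
If every $d_a\ge1.54$, then $\sum_a\varphi_2(d_a,c_a)\ge L^3/36+1.56>L$. So assume that some $d_a<1.54$.

Put $\lambda(d,c):=3d-4+2c^2$ and $E:=\varphi-\lambda$. Then
\[
\sum_a\varphi(d_a,c_a)-L=2(L-5)+\sum_aE(d_a,c_a).
\]
With $u:=1-c^2/2$, inequality~\eqref{cubic} gives
\[
\varphi_2-\lambda=\tfrac14d^3-3ud+4u-\tfrac34c^3\ge4u(1-\sqrt u)-\tfrac34c^3\ge c^2\bigl(u-\tfrac34c\bigr).
\]
Hence $E\ge-1/4$ whenever $c\le1$. Moreover, $E\ge0$ if $c\le5/6$, with equality only at $(d,c)=(2,0)$. Next,
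\[
\varphi_1-\lambda=(1-c^2)\Bigl(2(1+c)+\frac2{1+c}-3d\Bigr).
\]
So $E\ge0$ also if $5/6<c\le1$ and $d<1.54$, with equality only if $c=1$. If these two cases cover all three colours, the lemma follows.

Otherwise we may assume that $c_1>5/6$, $d_1\ge1.54$ and $d_2<1.54$. Then $c_2^2,c_3^2<11/36$. For $c^2<11/36$, the function $\varphi_2-\lambda$ is decreasing in $d$ on $[0,1.54]$. Therefore
\[
E(d_2,c_2)\ge0.293+c_2^2(0.31-0.75c_2)\ge0.293-\tfrac{11}{36}\cdot0.11>\tfrac14.
\]
As $E(d_1,c_1)\ge-1/4$ and $E(d_3,c_3)\ge0$, the inequality is strict.
\end{proof}

The term $\delta$ in~\eqref{both} cannot simply be discarded. Suppose the red neighbourhood of $x$ consists of a red clique of mass $1/2$, joined in red to a set of mass $3/4$ that is coloured blue and green at random. Suppose the other two neighbourhoods have mass $15/8$ each, and that each is coloured at random with the two colours other than its own. Then $L=5$ and $\sum_a t_a(x)=1$, but
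\[
\sum_a s_a(x)=\bigl(\tfrac54\bigr)^3-\tfrac34\bigl(\tfrac34\bigr)^3+\tfrac12\bigl(\tfrac{15}8\bigr)^3+o(1)<4.94 .
\]
So a proof of Theorem~\ref{main} along these lines needs more than the colourings inside the three neighbourhoods of a single vertex. This is the step we have not supplied.

\section{Proof of Theorem~\ref{exact}}

It suffices to show that if our sequence of extremal colourings has $o(n^4)$ diamonds, then $G\in\mathcal G_n$ for all large $n$.

\subsection{Typical vertices}
A triple counted by $\delta_a(x)$ forms a diamond together with $x$, so the average of $\sum_a\delta_a(x)$ is $o(1)$. By Propositions~\ref{stars} and~\ref{link}, the average of
\[
\sum_a\varphi\bigl(d_a(x),\sqrt{t_a(x)}\bigr)
\]
is at most $L+o(1)$. Lemmas~\ref{regular} and~\ref{sharp} and compactness now give $L=5+o(1)$. They also show that all but $o(n)$ vertices $x$ have a colour $\ell(x)$ with the following properties.
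\begin{itemize}
\item[(i)] The set $A(x):=N_{\ell(x)}(x)$ has size $n/5+o(n)$, and all but $o(n^2)$ of its edges have colour $\ell(x)$.
\item[(ii)] The other two neighbourhoods of $x$ have size $2n/5+o(n)$ each.
\end{itemize}

A triangle with one, two or three colours has, respectively, three, one or no corners at which two equal colours meet. Let $\rho$ be the density of \emph{rainbow} triangles, those with three colours. Counting corners and using (i) and (ii), we get $1+2\mu-\rho=3\cdot\frac9{25}+o(1)$. Since $\mu=1/25+o(1)$, this gives $\rho=o(1)$. So all but $o(n)$ vertices $x$ also satisfy:
\begin{itemize}
\item[(iii)] $x$ lies in $o(n^2)$ rainbow triangles.
\end{itemize}
Call $x$ \emph{typical} if (i)--(iii) hold.

\begin{claim}\label{module}
Let $x$ be typical and $A:=A(x)$. Only $o(n^3)$ monochromatic triangles meet $A$ without lying inside it. Moreover, for all but $o(n^2)$ pairs $y\in A$, $w\notin A$, the edges $yw$ and $xw$ have the same colour.
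\end{claim}

\begin{proof}
Say $\ell(x)$ is red. By Lemma~\ref{regular}, every vertex of $A$ lies in $n^2/50+o(n^2)$ monochromatic triangles. By (i), the red triangles inside $A$ already account for this number on average. This proves the first statement.

A vertex $w\notin A$ with $k$ red neighbours in $A$ forms at least $\binom k2-o(n^2)$ red triangles with two vertices of $A$. By the first statement and convexity, only $o(n^2)$ red edges leave $A$. If $y\in A$, $w\notin A\cup\{x\}$, and $yw$ is neither red nor of the colour of $xw$, then $xyw$ is rainbow. Now apply (iii).
\end{proof}

\subsection{An approximate pentagon}

\begin{claim}\label{approx}
After renaming the colours, $G$ differs in $o(n^2)$ edges from a pentagon colouring with classes $V_i$ of size $n/5+o(n)$.
\end{claim}

\begin{proof}
We choose five typical vertices $x_i$ in turn, writing $A_i:=A(x_i)$ and $\ell_i:=\ell(x_i)$. By Claim~\ref{module}, we can choose each new $x_j$ outside every earlier $A_i$, with only $o(n)$ neighbours of colour $\ell_i$ in $A_i$. Then $|A_i\cap A_j|=o(n)$. This follows from the choice of $x_j$ if $\ell_i=\ell_j$, and from (i) otherwise. Changing each $A_i$ by $o(n)$ vertices gives a partition into five classes $V_i$.

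Let $i\ne j$. By Claim~\ref{module}, with $o(n^2)$ exceptions, the colour of an edge between $V_i$ and $V_j$ is determined by its end in $V_j$, and also by its end in $V_i$. So all but $o(n^2)$ of these edges have a single colour $c_{ij}$, which differs from $\ell_i$ and $\ell_j$. The colouring $(c_{ij})$ of $K_5$ has no monochromatic triangle, by Claim~\ref{module}. It has no rainbow triangle, because $\rho=o(1)$. By (ii), each index $i$ meets two edges of each colour other than $\ell_i$.

Suppose $\ell_i\ne\ell_j$, say $\ell_i$ is red and $\ell_j$ is green. Then $c_{ij}$ is blue. If $c_{ik}$ is green, then $c_{jk}$ is not green, and it is not red since $ijk$ is not rainbow. So $c_{jk}$ is blue. There are two such indices $k$, so $j$ meets three blue edges, a contradiction.

Thus all the $\ell_i$ are equal, say to red. The blue and green edges of $K_5$ are then both $2$-regular, so they form complementary $5$-cycles.
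\end{proof}

\subsection{The exact structure}
For a vertex $v$, let $r_i,b_i,g_i$ be the proportions of $V_i$ joined to $v$ in red, blue and green. Lemma~\ref{regular} and Claim~\ref{approx} give
\begin{equation}\label{Q}
Q:=\sum_{i\in\mathbb Z_5}\bigl(r_i^2+2b_ib_{i+1}+2g_ig_{i+2}\bigr)\le1+o(1).
\end{equation}

\begin{claim}\label{types}
Suppose $r_i,b_i,g_i\ge0$ and $r_i+b_i+g_i=1$ for all $i$. If $Q\le1$, then $r_j=b_{j\pm1}=g_{j\pm2}=1$ for some $j$.
\end{claim}

\begin{proof}
With the $r_i$ fixed, $Q$ is affine in each pair $(b_i,g_i)$. So, without increasing $Q$, we may assign to each $i$ a colour, blue or green, and move all of $1-r_i$ to that colour.

Join a sixth vertex to the colouring $(c_{ij})$ of $K_5$, using these colours. Since $M_2(K_3,6)=2$, there are two pairs $\{i,j\}$ both of whose ends were assigned the colour $c_{ij}$. For each such pair, $Q$ contains the terms
\[
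r_i^2+r_j^2+2(1-r_i)(1-r_j)=1+(r_i+r_j-1)^2\ge1.
\]
Hence the two pairs share an index $j$, and $1\ge Q\ge2-r_j^2$. So $r_j=1$, say with $j=0$.

Return to the original values. Every term of $Q$ other than $r_0^2$ vanishes. If $b_2>0$, then $b_1=b_3=0$, so $g_1g_3=1$, a contradiction. Thus $g_2=1$, and $g_3=1$ by symmetry. Then $g_1=g_4=0$, so $b_1=b_4=1$.
\end{proof}

By~\eqref{Q}, Claim~\ref{types} and compactness, for \emph{every} vertex $v$ there is an index $j$ such that all but $o(n)$ edges at $v$ are coloured as for a vertex of $V_j$ in the pentagon colouring. Let $W_j$ be the set of vertices with index $j$. By Claim~\ref{approx}, $W_j$ and $V_j$ differ in $o(n)$ vertices.

Call an edge \emph{wrong} if its colour disagrees with the pentagon colouring on the classes $W_j$. Every vertex meets only $o(n)$ wrong edges.

\begin{claim}\label{cliques}
Each $W_j$ is a red clique.
\end{claim}

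\begin{proof}
A blue or green edge inside $W_j$ lies in $2n/5+o(n)$ monochromatic triangles. After being recoloured red it would lie in only $n/5+o(n)$. This contradicts the extremality of $G$.
\end{proof}

So $G$ has at least $\sum_j\binom{|W_j|}3$ monochromatic triangles. Compare $G$ with a balanced pentagon colouring. By extremality and strict convexity, the sizes $|W_j|$ differ by at most one, and every monochromatic triangle lies inside a class.

A green edge between $W_j$ and $W_{j+1}$ would form a green triangle with some vertex of $W_{j+3}$. A blue edge between $W_j$ and $W_{j+2}$ would form a blue triangle with some vertex of $W_{j+1}$. Hence all wrong edges are red. Between any two classes they form a matching, since two with a common end would create a red triangle. Therefore $G\in\mathcal G_n$. \qed

\end{document}
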